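\documentclass[12pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\dm}{\Delta m}
\newcommand{\N}{{\cal N}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{titlepage}
\vspace*{0.5in}
\begin{center}
{\Large\bf Adiabatic Survival of Excited Secluded WIMPs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5in
\centerline{\large\bf Abstract}
\medskip

A WIMP coupled off-diagonally to a light vector has a long-lived excited state, whose relic
abundance sets the rate of exothermic scattering in detectors. Long-range forces are usually expected
to deplete this state through $\chi_2\chi_2\to\chi_1\chi_1$. We show that for
$m_V\ll\sqrt{m_\chi\dm}\ll\alpha' m_\chi$ the collisions are adiabatic and the depletion stops early.
A complex WKB analysis of the coupled Yukawa problem gives an exponential suppression of every partial
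wave, and closed-form upper bounds on the cross section and thermal rate at leading semiclassical order.
For small kinetic mixing the excited fraction then approaches one half, with only logarithmic dependence
on the cosmological history. At representative points with $m_\chi=0.3$--$1$~TeV,
$\dm=100$--$350$~keV and $m_V=10$--$50$~MeV we obtain lower bounds of $0.19$--$0.44$, compared with
$5\times10^{-4}$--$10^{-2}$ from $s$-wave unitarity in the same cosmology.

\vfil
\end{titlepage}

\subsection*{1. Introduction}

The signal that dark matter leaves in an underground detector depends on its internal structure as well as
on its couplings. If a WIMP has two components $\chi_1$ and $\chi_2$, split by an amount $\dm$ comparable to
its kinetic energy in the halo, nuclear scattering may be endothermic \cite{TSW} or exothermic
\cite{BPR,FSWY,GHRS}. This structure is natural in secluded models \cite{PRV,AFSW}, where the WIMP is charged
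under a broken U(1)$_S$ whose gauge boson $V$ mixes kinetically with the photon. Interest in the exothermic
case has recently been renewed by a 248~keV recoil candidate at LZ \cite{LZ,exo,BB}.

Batell, Pospelov and Ritz \cite{BPR}, and Finkbeiner, Slatyer, Weiner and Yavin \cite{FSWY}, observed that
for $\dm<2m_e$ the state $\chi_2$ can outlive the universe. The exothermic signal is then proportional to the
fraction $f=n_2/(n_1+n_2)$ that survives the reaction
\begin{equation}
\chi_2\chi_2\leftrightarrow\chi_1\chi_1 .\label{reaction}
\end{equation}
By saturating the $s$-wave unitarity limit, Ref.~\cite{BPR} estimated a minimal abundance
\begin{equation}
\left[\frac{n_2}{n_1}\right]_{\rm min}\simeq10^{-2}\left(\frac{m_\chi}{300~{\rm GeV}}\right)^{5/2}
\left(\frac{10~{\rm MeV}}{T_*}\right)^{1/2},\label{old}
\end{equation}
where $T_*$ is the kinetic decoupling temperature, and used it to constrain the mixing. Later studies
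found that (\ref{reaction}) can deplete $\chi_2$ severely when the mediator or the WIMP is light
\cite{Blennow,CT}. The closest recent calculation is that of Baer and Barger \cite{BB}. They solved the
coupled-channel equations numerically for $m_\chi=0.5$--$1$~TeV and $m_V=0.6$--$3$~GeV, and found
$f=2\times10^{-3}$--$4\times10^{-2}$.

For $m_V\ll\sqrt{m_\chi\dm}$ many partial waves contribute, and (\ref{old}) is no longer guaranteed by
unitarity. One might expect a geometric cross section and a far smaller $f$. However, a slowly varying force
is poor at changing internal energy, as is familiar from molecular collisions \cite{LT,Demkov}. The $s$-wave
formula of Schutz and Slatyer \cite{SS}, based on the solvable exponential potential \cite{OV}, contains this
suppression. They also discussed the adiabatic regime, but left the case of many partial waves open. The
adiabatic approximation has since been used for elastic WIMP self-scattering \cite{Zhang,DD}, and a
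Landau--Zener treatment of a real level crossing in a different dark sector appears in \cite{Xing}.

In this paper we treat (\ref{reaction}) in the full Yukawa potential and for all partial waves. The rate is
controlled by the length
\begin{equation}
y=\frac1{m_V}\,\im W\!\left(\frac{i\alpha' m_V}{\dm}\right),\qquad\hbox{through}\qquad
\N=y\sqrt{m_\chi\dm},\label{ydef}
\end{equation}
where $W$ is the principal branch of the Lambert function. At WIMP temperature $T$, the rate carries a factor
$\exp[-3(\N^2\dm/T)^{1/3}]$. For $\N\gtrsim10$ the reaction therefore stops while $T\gtrsim\dm$, before
$\chi_2$ has become rare. The minimal fraction (\ref{old}) is replaced by a bound of order one that tends to
$1/2$ at large $\N$. The calculation is semiclassical and entirely analytic, and we indicate which steps
are exact.

Section~2 sets up the two-channel problem. Section~3 derives the suppression and the cross section.
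Section~4 obtains the relic fraction and applies it to direct detection, and Section~5 discusses the scope of
the results.

\subsection*{2. Pair scattering of two-component WIMPs}

We use the U(1)$_S$ model of \cite{BPR}. The vector has mass $m_V\gg\dm$ and kinetic mixing $\kappa$, and it
couples $\chi_1$ to $\chi_2$ with fine structure constant $\alpha'$. Exchange of the Higgs$'$ is suppressed by
$(\dm/m_V)^2$ and will be neglected. For numerical values we adopt the thermal coupling used there,
\begin{equation}
\alpha'=10^{-2}\times\frac{m_\chi}{270~{\rm GeV}},\label{alpha}
\end{equation}
although the derivation does not rely on it.

\subsubsection*{2.1 Coupled radial equations}

Scattering of a $\chi_1\chi_2$ pair leaves the populations unchanged. The other two pair states are split by
$2\dm$ and mixed by $V$ exchange \cite{SS}. With a suitable choice of relative sign, their radial
wavefunctions $u=(u_2,u_1)^T$ satisfy
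\begin{equation}
u''=\left[s(r)+d\,\sigma_z+U(r)\,\sigma_x\right]u,\label{radial}
\end{equation}
\begin{equation}
s=\frac{\ell(\ell+1)}{r^2}-k^2,\qquad d=m_\chi\dm,\qquad U=m_\chi\alpha'\,\frac{e^{-m_Vr}}{r}.
\end{equation}
The asymptotic momenta are $k_1^2=k^2+d$ and $k_2^2=k^2-d$, and the de-excitation cross section is
\begin{equation}
\sigma=\frac{\pi}{k_2^2}\sum_\ell(2\ell+1)|S^\ell_{12}|^2 .\label{sum}
\end{equation}
For identical particles, even and odd waves carry weights $(\frac12,\frac32)$ for fermions and $(2,0)$ for
scalars. These average to one in the sums below, and the loss term in $\dot n_2$ is
$-\langle\sigma v\rangle n_2^2$.

A single solution of (\ref{radial}) is enough to bound $S_{12}$. Take any real regular solution, and write
\begin{equation}
u_i\to k_i^{-1/2}\left(c_ie^{-ik_ir}+c_i^*e^{ik_ir}\right)\qquad(r\to\infty).\label{asym}
\end{equation}
Up to a common sign, $c_1^*=S_{11}c_1+S_{12}c_2$. Since $|S_{11}|\le1$, we have the exact inequality
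\begin{equation}
|S^\ell_{12}|\le2\epsilon_\ell,\qquad\epsilon_\ell\equiv|c_1/c_2| .\label{eps}
\end{equation}
It holds even on a resonance of the $\chi_1\chi_1$ channel. For small $\epsilon_\ell$ we have
$|S_{11}|\simeq1$, and so $|S_{12}^\ell|\simeq2\epsilon_\ell|\sin\Phi_\ell|$ for some phase $\Phi_\ell$.
We choose the solution $u\propto r^{\ell+1}(1,1)^T$ at the origin, which starts in the repulsive channel.

\subsubsection*{2.2 The complex crossing point}

The matrix in (\ref{radial}) has eigenvalues
\begin{equation}
\lambda_\pm^2=s\pm\Omega,\qquad\Omega=\sqrt{d^2+U^2}.
\end{equation}
The upper level is repulsive at small $r$ and becomes $\chi_2\chi_2$ at large $r$. The levels meet only at
complex $r$, where $U=\pm id$. Consider the curve
\begin{equation}
{\cal C}:\qquad m_Vr=Y(\tan Y+i),\qquad0<Y<\pi/2 .
\end{equation}
On it $\arg U=-m_V\im r-\arg r=-\pi/2$. As $Y$ increases, both $\re r$ and $\im r$ increase, while $|U|$ falls
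from infinity to zero. Thus ${\cal C}$ contains exactly one crossing,
\begin{equation}
r_*=\frac1{m_V}W\!\left(\frac{i\alpha'm_V}{\dm}\right),\qquad y=\im r_*,\qquad
R\equiv|r_*|=\frac{y}{\cos m_Vy},
\end{equation}
with $\theta_*\equiv\arg r_*=\pi/2-m_Vy$. The height $y$ tends to $\alpha'/\dm$ for $\alpha'm_V\ll\dm$, and to
$\pi/(2m_V)$ in the opposite limit. The regime $\N\gg1$ is therefore
$m_V\ll\sqrt{m_\chi\dm}\ll\alpha'm_\chi$.

\subsection*{3. De-excitation in the adiabatic regime}

Our expansion is in the inverse of
\begin{equation}
\Lambda=\frac{d\,y}{k}\gg1,
\end{equation}
with $\alpha'm_V/\dm$ and $k^2/d$ held fixed. Since $kR\ge\N\ge\Lambda$, the radial motion is also
semiclassical. We make the usual replacement $\ell(\ell+1)\to\nu^2$, with $\nu=\ell+\frac12$, and define the
impact parameter $b=\nu/k$.

Transition amplitudes of this kind are found by continuing WKB solutions to a complex crossing
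\cite{LL,Dykhne}. Here there are four modes, the centrifugal barrier introduces further turning points, and
the attractive channel can support shape resonances. We must therefore show that none of these provides a
less suppressed route.

\subsubsection*{3.1 Suppression of every partial wave}

Each level gives two WKB modes, $e_a\lambda_a^{-1/2}\exp(\pm\int\lambda_a\,dr)$, where $a=\pm$ and the
eigenvectors obey $e_a^Te_a=1$. Along a path with direction $e^{i\theta}$ they grow or decay at the rates
$g_a=|\re(\lambda_ae^{i\theta})|$.

We use the standard result that a solution which starts in the fastest growing mode stays in it
\cite{Fedoryuk}. The ratio of any other amplitude to the dominant one obeys a damped equation, driven only by
the slow variation of the eigenvectors, and remains $O(1/\Lambda)$. This requires only that the dominant
eigenvalue be separated from the rest, so turning points of the subdominant level do no harm. We thus need a
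path from the origin to infinity on which $g_+>g_-$.

In the first quadrant of the $r$ plane, set
\begin{equation}
\varphi=\arg\Omega,\qquad\omega=\arg(-s)\in[0,\pi],\qquad
\tau=\frac{2|s|}{|s+\Omega|+|s-\Omega|}\in[0,1].
\end{equation}
We have $2g_\pm^2=|s\pm\Omega|+\re[(s\pm\Omega)e^{2i\theta}]$ and
$|s+\Omega|-|s-\Omega|=-2\tau|\Omega|\cos(\varphi-\omega)$. Subtracting gives the identity
\begin{equation}
\frac{g_+^2-g_-^2}{|\Omega|}=(1-\tau)\cos(\varphi+2\theta)
+2\tau\sin\left(\frac\omega2+\theta\right)\sin\left(\frac\omega2-\varphi-\theta\right).
\end{equation}
For $0\le\theta<\pi/2$ and $\omega>0$, the upper level therefore dominates whenever
\begin{equation}
|\varphi+2\theta|<\frac\pi2,\qquad-\frac\pi2<\varphi+\theta<\frac\omega2 .\label{cond}
\end{equation}
If $\varphi+\theta<0$, these conditions make no reference to the energy or the angular momentum.

Now take the path that runs straight from the origin to $r_*$, and then horizontally to $\infty+iy$. Apart
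from its corner, it lies between the real axis and ${\cal C}$. In that region $-\pi/2<\arg U<0$, so
$\im\Omega^2<0$ and $-\pi/2<\varphi<0$. This establishes (\ref{cond}) on the horizontal part, where $\theta=0$.

On the ray $r=tr_*$, with $0<t<1$, we have $\theta=\theta_*$ and $|U|>d/t$. Also
$U^2e^{2i\theta_*}=|U|^2e^{-2im_Vyt}$. Using $\sin2\theta_*=\sin2m_Vy$ and the concavity of the sine on
$[0,\pi]$, we find
\begin{equation}
\im\left(\Omega^2e^{2i\theta_*}\right)=d^2\sin2m_Vy-|U|^2\sin(2m_Vyt)
<d^2\left(1-\frac1t\right)\sin2m_Vy<0 .
\end{equation}
Hence $-\pi/2<\varphi<-\theta_*$, and (\ref{cond}) holds on the ray as well. These inequalities are exact for
all $\ell$, $k$, $\alpha'$ and $m_V>0$.

Near the origin $|U|\gg d$ and (\ref{radial}) is diagonal in $\sigma_x$, so our solution starts in the growing
upper mode. It keeps this form up to $r_*$. The crossing is a simple turning point, which is passed with an
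Airy function (see Sec.~3.3), and the upper mode dominates again on the horizontal part. Along the whole path
$\im\lambda_+^2<0$, so this mode ends as $e^{-ik_2r}$. Continuing (\ref{asym}) to $\im r=y$, we conclude that
$|c_1|e^{k_1y}$ is $O(1/\Lambda)$ relative to $|c_2|e^{k_2y}$. Thus
\begin{equation}
\epsilon_\ell=O(1/\Lambda)\,e^{-(k_1-k_2)y}\qquad\hbox{for every }\ell .\label{uniform}
\end{equation}
Note that $(k_1-k_2)y\ge\Lambda$, because $k_1+k_2\le2k$.

\subsubsection*{3.2 Distant collisions}

To sum over $\ell$ we also need decay at large $b$. For $b\ge10R$ we use a different path. It follows the real
axis to $r=R$, rises at the angle $\theta=\pi/12$ for a distance $0.4\,b$, and then continues horizontally at
the height $h=0.4\,b\sin(\pi/12)>b/10$.

On the real segment $\varphi=0$ and $\omega=\pi$, so (\ref{cond}) holds. On the remaining segments
$\xi\equiv\re r\ge R$ and $\arg r\le\pi/12$. Since $U(R)\le d$, we have there
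\begin{equation}
\frac{|U|}{d}\le\frac{R}{|r|}\,e^{-m_V(\xi-R)}\le1,\qquad|\varphi|<\frac\pi4,
\end{equation}
and only the condition $\varphi+\theta<\omega/2$ remains to be checked. On the inclined segment $|r|\le b/2$.
Then $\omega=\arg(1-b^2/r^2)\ge5\pi/6-\arcsin\frac14>2\pi/3$, which is sufficient.

On the horizontal segment, suppose first that $m_Vh<5\pi/12$. The path then lies below ${\cal C}$, and
$\varphi<0$. The condition also holds wherever $\omega\ge\pi/2$. In the remaining case $m_V>1/h$, and we use
$\xi\le h\,e^{(\xi-R)/h}$, which follows from $R\le h$. This gives
\begin{equation}
\tan\omega\ge\frac{2b^2\xi h}{|r|^4}\ge\frac{1.8\,b^2}{|r|^2}\,e^{-(\xi-R)/h}
>\frac{2R^2}{|r|^2}\,e^{-2(\xi-R)/h}\ge\frac{2|U|^2}{d^2}\ge\tan2\varphi,
\end{equation}
as required. Repeating the argument that led to (\ref{uniform}), we obtain
\begin{equation}
\epsilon_\ell\lesssim e^{-(k_1-k_2)b/10}\qquad(b\ge10R).\label{tail}
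\end{equation}
Equations (\ref{uniform}) and (\ref{tail}) show that the entire sum (\ref{sum}) is suppressed at least as
strongly as $e^{-2\Lambda}$.

\subsubsection*{3.3 The exponent and the cross section}

For $b\ll R$ we can calculate $\epsilon_\ell$ itself, by following the solution from $r_*$ outward along
${\cal C}$. There $\Omega$ is real and lies between $0$ and $d$. Write $\lambda_\pm=-ip_r$, with
$p_r^2=p^2-\nu^2/r^2$ and $p^2=k^2\mp\Omega$. For $b\to0$ the growth of a mode is $p\,d(\im r)$. Since
${\cal C}$ rises, the \emph{lower} level now dominates.

The ray, the horizontal line and ${\cal C}$ thus lie in the three different Airy sectors at $r_*$. Our solution
is recessive in the first. In the other two it is given by the two continuations of a single WKB expression,
with coefficients of equal modulus. The horizontal line determines $c_2$, and ${\cal C}$ determines $c_1$.

It follows that $\ln\epsilon_\ell=\im\int p_r\,dr$. The integral starts at large real $r$, comes in along
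${\cal C}$ on the upper level, and returns on the lower one. Along this route $p$ increases from $k_2$ to $k_1$,
and $U^2=-(k_1^2-p^2)(p^2-k_2^2)$, so that
\begin{equation}
r(p)=\frac1{m_V}W\!\left(\frac{i\,m_\chi\alpha'm_V}{\sqrt{(k_1^2-p^2)(p^2-k_2^2)}}\right).
\end{equation}
With $z=\sqrt{r^2-\nu^2/p^2}$ and $w=pz=rp_r$, one finds $p_r\,dr+z\,dp=d[w-\nu\arctan(w/\nu)]$. The endpoint
terms are real, and therefore
\begin{equation}
\epsilon_\ell\simeq e^{-\Gamma_\ell},\qquad
\Gamma_\ell=\int_{k_2}^{k_1}dp\;\im\sqrt{r(p)^2-\nu^2/p^2}.\label{exponent}
\end{equation}
De-excitation can be viewed as tunneling across the interval $k_2<p<k_1$, which is classically forbidden at any
coupling. No straight-line approximation has been made.

This result can be checked in three limits:
\begin{itemize}
\item {\it Strong screening}: Here $\im r\to\pi/2m_V$, and the $s$-wave probability is
$4\sin^2\!\Phi\;e^{-\pi(k_1-k_2)/m_V}$. This agrees, including the prefactor, with Eq.~(3.4) of \cite{SS} for
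$k_2,\,k_1-k_2\gg m_V$.
\item {\it Coulomb force, $k^2\gg d$}: The $s$-wave exponent is $\pi\eta$, where $\eta=\alpha'/v$ and
$v=2k/m_\chi$. The head-on problem $i\dot\psi=(\dm\,\sigma_z+\eta\,\sigma_x/t)\psi$ is exactly solvable. Its
repulsive component is $\sqrt t\,J_{-1/2-i\eta}(\dm\,t)$, which tends to a multiple of
$\cos(\dm\,t+i\pi\eta/2)$. The ratio of the two amplitudes is $e^{-\pi\eta}$ for any $\eta$.
\item {\it Coulomb force, large $\ell$}: For $m_V\to0$ the lower level dominates on ${\cal C}$ for all $b$, and
(\ref{exponent}) tends to $\nu\ln(k_1/k_2)$. This is the exponent of the Born amplitude, which is proportional
to $Q_\ell(k^2/k_1k_2)$.
\end{itemize}

To perform the sum, expand $\Gamma_\ell=\Gamma^{(0)}+\Gamma^{(2)}\nu^2+\dots$, where
\begin{equation}
\Gamma^{(0)}=\int_{k_2}^{k_1}dp\;\im r,\qquad
\Gamma^{(2)}=\int_{k_2}^{k_1}dp\;\frac{\im r}{2p^2|r|^2}.
\end{equation}
Put $p^2=k^2+d\rho$, so that $|U|=d\sqrt{1-\rho^2}$. Both $\im r$ and $\re r$ increase along ${\cal C}$, which
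gives $\im r\ge y$ and $|r|^2\le R^2/(1-\rho^2)$. Using also the convexity of $p^{-3}$ in $\rho$,
\begin{equation}
\Gamma^{(0)}\ge\Lambda,\qquad
\Gamma^{(2)}\ge\frac{d\,y}{4R^2}\int_{-1}^1d\rho\,\frac{1-\rho^2}{p^3}\ge\frac{\Lambda}{3k^2R^2}.
\end{equation}
The Gaussian sum is dominated by $b\sim R/\sqrt\Lambda$, and contributes at most
$2\pi e^{-2\Gamma^{(0)}}/\Gamma^{(2)}$ to $k_2^2\sigma$. By (\ref{uniform}) and (\ref{tail}), the waves with
$b\gtrsim R$ add at most $O(k^2R^2e^{-2\Lambda}/\Lambda^2)$. To leading order in $1/\Lambda$, we arrive at
\begin{equation}
\sigma\le\frac{6\pi R^2}{\Lambda}\,\frac{k^2}{k_2^2}\,e^{-2\Lambda},\qquad
\Lambda=\frac{m_\chi\dm\,y}{k}.\label{sigma}
\end{equation}
We have set $\sin^2\Phi_\ell=1$, so no assumption about the interference phases is needed. The exponent is
close to optimal: for $k^2\gg d$, the ratio $\Gamma^{(0)}/\Lambda$ is $\pi/2$ in the Coulomb limit and tends to
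$1$ for strong screening.

\subsection*{4. Relic excited states and exothermic scattering}

After kinetic decoupling the WIMP temperature is $T=T_\gamma^2/T_*$. Elastic self-scattering is not
adiabatically suppressed, and maintains a Maxwellian distribution. We first take $\kappa$ small enough that
scattering on the plasma can be ignored, and return to this point in Sec.~4.2.

\subsubsection*{4.1 Lower bound on the excited fraction}

Define
\begin{equation}
x=\frac{\dm}{T},\qquad\zeta=(\N^2x)^{1/3}.
\end{equation}
We insert (\ref{sigma}) into the thermal average and put $k^2=m_\chi Tt^2$:
\begin{align}
\langle\sigma v\rangle&=\frac{4\pi}{m_\chi(\pi m_\chi T)^{3/2}}\int dk_2^2\;k_2^2\sigma\,e^{-k_2^2/m_\chi T}
\nonumber\\
&\le\frac{48\sqrt\pi\,R^2T}{d\,y}\,e^{x}\int_0^\infty dt\,t^4e^{-t^2-2\zeta^{3/2}/t}
\simeq16\pi R^2\sqrt{\frac{3\zeta T}{m_\chi}}\;e^{x-3\zeta}.\label{rate}
\end{align}
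The cube root in the exponent is of the Landau--Teller type \cite{LT}. The saddle point is at $t^2=\zeta$,
where $\Lambda=\zeta$, and it lies in the physical range $k^2>d$ for $x<\N$.

The observed density corresponds to $m_\chi n=0.44$~eV times the entropy density, where $n=n_1+n_2$. With
$H=1.66\sqrt{g_*}\,T_\gamma^2/M_{\rm Pl}$ and $g_*=10.75$, we have
$n/H=4.65\times10^9\,{\rm GeV}^2\times T_\gamma/m_\chi$. Hence
\begin{equation}
\frac{n\langle\sigma v\rangle}{H}\le A\,\zeta^{-5/2}e^{x-3\zeta},\qquad
A=\frac{1280\,\N^4}{\cos^2m_Vy}\left(\frac{T_*}{10~{\rm MeV}}\right)^{1/2}
\left(\frac{1~{\rm TeV}}{m_\chi}\right)^{5/2}.\label{overH}
\end{equation}

The excited fraction evolves according to
\begin{equation}
\dot f=-n\langle\sigma v\rangle\left[f^2-e^{-2x}(1-f)^2\right].
\end{equation}
As the gas cools, $f$ cannot fall below its equilibrium value $1/(1+e^x)$. Dropping the inverse reaction
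after any chosen point $x_0$ can only lower $f$. The final fraction thus obeys the exact inequality
\begin{equation}
\frac1f\le1+e^{x_0}+\int_{x_0}^\infty\frac{dx}{2x}\,\frac{n\langle\sigma v\rangle}{H}.\label{ineq}
\end{equation}
With (\ref{overH}) inserted, the right side is smallest when $A\zeta_0^{-5/2}e^{-3\zeta_0}=2x_0$. The integral
is dominated by its lower limit, and equals $x_0e^{x_0}/(\zeta_0-x_0)$ up to $O(1/\zeta_0)$ corrections. We
obtain our main result,
\begin{equation}
f\ge f_{\rm min}=\left[1+\frac{\zeta_0\,e^{x_0}}{\zeta_0-x_0}\right]^{-1},\qquad
x_0=\frac{\zeta_0^3}{\N^2},\qquad
3\zeta_0+\frac{11}2\ln\zeta_0=\ln\frac{A\N^2}2 .\label{main}
\end{equation}
At large $\N$ this becomes
\begin{equation}
f_{\rm min}\simeq\frac12-\frac{\zeta_0^3}{4\N^2}.
\end{equation}
The WIMP density, the expansion rate and $T_*$ enter only through the logarithm $\zeta_0$.

Late times, $x>\N$, need a separate check. The ratio $n\langle\sigma v\rangle/H$ is proportional to the thermal
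average of $k_2^2\sigma$. Our bound on this quantity increases with $k$, so its average cannot grow as $T$
falls. It stays below $A\N^{-5/2}e^{-2\N}$, which is at most about $10^{-3}$ for the examples below. The
roughly 15 $e$-folds that remain before matter domination therefore add little to (\ref{ineq}). Very close to
threshold the WKB form fails, but there the Wigner law $k_2^2\sigma\propto k_2$ gives further suppression.
In the local halo, the product of density and age is about $10^6$ times smaller than $n/H$ at freeze-out, so
galactic collisions are also negligible.

\begin{table}[t]
\centering\small
\begin{tabular}{ccc|cccc|cc|cc}
\hline
$m_\chi$&$\dm$&$m_V$&$m_Vy$&$\N$&$\zeta_0$&$x_0$&$f_{\rm min}$&$f_{\rm min}$&Eq.~(\ref{old})&$f_s$\\
(GeV)&(keV)&(MeV)&&&&&&$(10A)$&&\\
\hline
300&100&10&0.60&10.4&5.0&1.16&0.19&0.12&0.01&$5\times10^{-4}$\\
500&350&10&0.41&17.0&5.4&0.53&0.34&0.29&0.04&$2\times10^{-3}$\\
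1000&100&10&0.87&27.4&5.8&0.26&0.42&0.39&0.2&$10^{-2}$\\
1000&300&10&0.63&34.5&6.1&0.19&0.44&0.42&0.2&$10^{-2}$\\
1000&300&30&0.87&15.8&5.0&0.50&0.35&0.30&0.2&$10^{-2}$\\
1000&300&50&0.95&10.4&4.5&0.82&0.26&0.19&0.2&$10^{-2}$\\
\hline
\end{tabular}
\caption{{\it Minimal excited fractions.} Eq.~(\ref{main}) evaluated for the coupling (\ref{alpha}) and
$T_*=10$~MeV. The column marked $10A$ uses a rate ten times larger. The last two columns are the estimate of
\cite{BPR}, and the $s$-wave estimate with the cosmological inputs used here.}
\label{tab}
\end{table}

Table~\ref{tab} lists some examples. The expansion parameter is $1/\zeta_0\simeq0.2$, and we have not bounded
the coefficients of the corrections. The table therefore also shows the effect of a tenfold increase in the
rate, which is equivalent to raising $T_*$ to 1~GeV. We have also neglected self-heating. Energy conservation
gives $d\ln(Ta^2)=-\frac23x\,df$, with $a$ the scale factor. This amounts to less than about 20\% in $T$, most
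of which simply rescales $T_*$.

For comparison, $f_s$ is the value of $H/(n\langle\sigma v\rangle)$ at $T=\dm$ for $\sigma=\pi/k_2^2$. This is
the criterion behind (\ref{old}), and the factor of 20 between them comes from the cosmological inputs and the
thermal average. Our bound exceeds $f_s$ by factors of 25--400. It exceeds (\ref{old}) as published by a factor
of about 20 at 300~GeV, but only slightly at 1~TeV. In this regime, however, neither $s$-wave estimate is a
bound by itself. If half of all collisions entering the region $U>d$ converted the pair, the same criterion
would give $f\sim10^{-5}$--$10^{-4}$. It is the adiabatic suppression that rules this out.

\subsubsection*{4.2 Consequences for direct detection}

The exothermic rate is proportional to $f\kappa^2$. Replacing $f_s$ by $f_{\rm min}$ therefore strengthens a
limit on $\kappa$ by a factor of 5--20. As an illustration, take $m_\chi=1$~TeV, $\dm=300$~keV and
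$m_V=10$--$50$~MeV, for which $f\ge0.26$. The cross section on a nucleus of mass $m_N$ is
\begin{equation}
\frac{d\sigma}{dE_R}=\frac{8\pi Z^2\alpha\alpha'\kappa^2m_NF^2(q)}{v^2(q^2+m_V^2)^2},\qquad q^2=2m_NE_R .
\end{equation}
We treat the LZ target as $^{131}$Xe and keep only recoils between 125 and 200~keV. In this interval
$q\le221$~MeV, and the Helm form factor \cite{LS} satisfies $F^2\ge1.5\times10^{-3}$. The minimal speed is below
275~km/s, so the mean inverse speed exceeds $500/c$ in the standard halo. For a local density of
0.3~GeV/cm$^3$, an exposure of 2.84 tonne-years and an efficiency above 0.9 \cite{LZ}, the expected number of
events is at least $6\times10^{16}f\kappa^2$. Allowing 3.9 events, the 90\% Poisson limit for one candidate,
gives
\begin{equation}
\kappa\lesssim1.6\times10^{-8}.\label{limit}
\end{equation}
This is a simple counting estimate and inherits the uncertainty of the Helm form factor at large $q$.

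We can now check the neglect of $\chi_2e\leftrightarrow\chi_1e$. For relativistic electrons of energy $E$ the
cross section is $8\pi\alpha\alpha'\kappa^2E^2/m_V^4$. For a 1~TeV WIMP the process decouples at
\begin{equation}
T_e\simeq0.8~{\rm MeV}\times\left(\frac{1.6\times10^{-8}}{\kappa}\right)^{2/3}
\left(\frac{m_V}{10~{\rm MeV}}\right)^{4/3}.
\end{equation}
It can only drive $f$ toward $1/(1+e^{\dm/T_e})$, which is about 0.4 or more at the boundary (\ref{limit}). The
limit is therefore self-consistent. It marks the lower edge of an excluded region, since at much larger
$\kappa$ depletion by the plasma must be included.

\subsection*{5. Discussion and conclusions}

We have analyzed the de-excitation of secluded WIMPs when the mediator is light and many partial waves
contribute. A single contour through the crossing $r_*$ shows that all of them are exponentially suppressed,
and leads to the cross section bound (\ref{sigma}) and the abundance bound (\ref{main}). For $\N\gtrsim10$ and
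small mixing, between about a fifth and a half of the dark matter remains excited. The contour inequalities and
the relations (\ref{eps}) and (\ref{ineq}) are exact, while the final bounds hold at leading semiclassical
order. We close with three comments on their scope:

\begin{itemize}
\item {\it Dependence on the mediator mass:} The relic fraction is not monotonic in $m_V$. It is of order one
for a very heavy mediator \cite{BPR}, falls to the percent level or below near $m_V\sim1$~GeV \cite{BB}, and
returns to order one in the regime studied here. Our expansion does not describe the intermediate range,
$\N\lesssim$ a few.

\item {\it Other constraints and other mediators:} If $V$ decays visibly, Sommerfeld-enhanced $s$-wave
annihilation is very strongly constrained by the CMB at these masses \cite{CMB}. We do not claim that the points
in Table~\ref{tab} evade those limits in the minimal model. The derivation of (\ref{main}) uses only the
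potential in (\ref{radial}) and the longevity of $\chi_2$. It applies equally, with the appropriate coupling,
to a scalar mediator coupled off-diagonally to Majorana WIMPs, for which annihilation is $p$-wave.

\item {\it Self-interacting dark matter:} A large elastic cross section does not imply efficient depletion of
the excited state. For $\N\gg1$ the two components can remain almost equally populated while scattering
elastically. The same suppression applies to down-scattering in halos, so the stored energy is released very
slowly in any halo colder than the WIMP gas was at freeze-out.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{TSW} D.~Tucker-Smith and N.~Weiner, Phys.\ Rev.\ D {\bf 64}, 043502 (2001).
\bibitem{BPR} B.~Batell, M.~Pospelov and A.~Ritz, Phys.\ Rev.\ D {\bf 79}, 115019 (2009), arXiv:0903.3396.
\bibitem{FSWY} D.~P.~Finkbeiner, T.~R.~Slatyer, N.~Weiner and I.~Yavin, arXiv:0903.1037.
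\bibitem{GHRS} P.~W.~Graham, R.~Harnik, S.~Rajendran and P.~Saraswat, Phys.\ Rev.\ D {\bf 82}, 063512 (2010).
\bibitem{PRV} M.~Pospelov, A.~Ritz and M.~B.~Voloshin, Phys.\ Lett.\ B {\bf 662}, 53 (2008).
\bibitem{AFSW} N.~Arkani-Hamed, D.~P.~Finkbeiner, T.~R.~Slatyer and N.~Weiner, Phys.\ Rev.\ D {\bf 79}, 015014
(2009).
\bibitem{LZ} LZ Collaboration, nuclear recoil search in an extended energy window (2026). We use the exposure,
efficiency and event as quoted in Ref.~\cite{BB}.
\bibitem{exo} C.~H.~de Lima, arXiv:2609.05204; J.~B.~Dent and J.~L.~Newstead, arXiv:2609.04673.
\bibitem{BB} H.~Baer and V.~Barger, arXiv:2609.06153.
\bibitem{Blennow} M.~Blennow, S.~Clementz and J.~Herrero-Garcia, arXiv:1612.06681.
\bibitem{CT} M.~Carrillo Gonz\'alez and N.~Toro, arXiv:2108.13422.
\bibitem{LT} L.~Landau and E.~Teller, Phys.\ Z.\ Sowjetunion {\bf 10}, 34 (1936).
\bibitem{Demkov} Yu.~N.~Demkov, Sov.\ Phys.\ JETP {\bf 18}, 138 (1964).
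\bibitem{SS} K.~Schutz and T.~R.~Slatyer, arXiv:1409.2867.
\bibitem{OV} V.~I.~Osherov and A.~I.~Voronin, Phys.\ Rev.\ A {\bf 49}, 265 (1994).
\bibitem{Zhang} Y.~Zhang, arXiv:1611.03492.
\bibitem{DD} A.~Das and B.~Dasgupta, arXiv:1709.06577.
\bibitem{Xing} C.-Y.~Xing, arXiv:2609.17935.
\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, {\it Quantum Mechanics}, 3rd ed.\ (Pergamon, 1977), \S\S52--53.
\bibitem{Dykhne} A.~M.~Dykhne, Sov.\ Phys.\ JETP {\bf 14}, 941 (1962); J.~P.~Davis and P.~Pechukas,
J.\ Chem.\ Phys.\ {\bf 64}, 3129 (1976).
\bibitem{Fedoryuk} M.~V.~Fedoryuk, {\it Asymptotic Analysis: Linear Ordinary Differential Equations}
(Springer, 1993).
\bibitem{LS} J.~D.~Lewin and P.~F.~Smith, Astropart.\ Phys.\ {\bf 6}, 87 (1996).
\bibitem{CMB} T.~Bringmann, F.~Kahlhoefer, K.~Schmidt-Hoberg and P.~Walia, Phys.\ Rev.\ Lett.\ {\bf 118},
141802 (2017).
\end{thebibliography}

\end{document}
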